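\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\bd{\mathbf{d}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of the syzygy sheaves of pure resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
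We prove that the non-free syzygy sheaves of a Cohen--Macaulay ideal with a pure resolution are slope stable, in every characteristic. For modules, stability holds exactly when no proper submodule has a pure resolution of the same type. This solves a problem of Macias Marques in the case of pure resolutions.
\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

Let $S=k[x_0,\ldots,x_N]$, where $k$ is an algebraically closed field, and fix integers $\bd=(d_0<\cdots<d_c)$. A non-zero finitely generated graded $S$-module $M$ is \emph{pure of type} $\bd$ if it is Cohen--Macaulay of codimension $c$ and its minimal free resolution has the form
\begin{equation}\label{eqn:res}
0\to F_c\to\cdots\to F_1\to F_0,\qquad F_i=B_i\otimes_k S(-d_i).
\end{equation}
Let $\cF_\bullet$ be the associated complex on $\P^N$. The $j$-th \emph{syzygy sheaf} of $M$ is
\[
E_j(M):=\im[\cF_{j+1}\to\cF_j],\qquad 0\leq j\leq c-1.
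\]
The sheaf $E_0(M)$ agrees with $\cF_0$ off the support of $M$, and $E_{c-1}(M)\cong\cF_c$. So the interesting range is $1\leq j\leq c-2$. If $M=S/I$ is Artinian, then $E_1(M)$ is the usual syzygy bundle of the generators of $I$.

Most of what is known about the stability of these sheaves concerns homogeneous bundles, or the two ends of the resolution:
\begin{enumerate}[\rm (1)]
\item for $M=k$ we get the bundles $\Omega^j_{\P^N}$, which are stable in characteristic $0$ by \cite{um};
\item the first syzygy bundle of a power of $(x_0,\ldots,x_N)$ is semistable by \cite{fl,br}, and stable syzygy bundles of monomials of equal degree are constructed in \cite{co,mamr};
\item stability of bundles of rank $N$ and homological dimension one is characterized, in characteristic $0$, in \cite{bosp}.
\end{enumerate}

In \cite[Problem~3.11]{ma}, Macias Marques posed the problem of deciding whether the \emph{higher} syzygy sheaves of a family of forms are stable. For pure resolutions the weaker property of being simple has been studied. Jardim--Prata \cite{japr} proved it for Koszul complexes and for the pure resolutions of compressed Gorenstein algebras, and they asked for which degrees and Betti numbers it holds. Further criteria for simplicity are due to Marchesi--Prata \cite{mapr}.

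Our main result decides stability for every pure module.

\begin{theorem}\label{thm:stability}
Let $M$ be pure of type $\bd$ and let $1\leq j\leq c-2$. Then $E_j(M)$ is stable if and only if no proper graded submodule of $M$ is pure of type $\bd$. In particular, $E_j(M)$ is stable if $M=S/I$ and, more generally, if the Betti numbers of $M$ have no common factor.
\end{theorem}

No genericity is assumed. For instance, the theorem applies to all the powers of $(x_0,\ldots,x_N)$, to compressed Gorenstein algebras of even socle degree, to varieties of minimal degree, to elliptic normal curves, and to the maximal minors of a matrix of forms of equal degree, when they vanish in the expected codimension.

\begin{remark}[Simplicity]
Fix $\bd$ and a vector of Betti numbers. If it is the sum of the Betti vectors of two pure modules of type $\bd$, then their direct sum has decomposable syzygy sheaves. If it is not, then by Theorem~\ref{thm:sub} below \emph{every} pure module with these invariants has stable, hence simple, syzygy sheaves for $1\leq j\leq c-2$. Thus direct sums are the only numerical obstruction in the question of Jardim--Prata.
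\end{remark}

\begin{remark}[Positive characteristic]
Substituting for the variables a regular sequence of forms of degree $e$ turns a cyclic pure module of type $\bd$ into one of type $e\bd$. So, for $S/I$ pure, $E_j(S/I)$ remains stable after pull-back by any finite endomorphism of $\P^N$. In particular it is strongly stable if $\operatorname{char}(k)>0$.
\end{remark}

\begin{remark}[Canonical curves]
Purity cannot simply be dropped. For a complex canonical curve of odd genus, stability of the syzygy sheaves turns out to be equivalent to maximal gonality (Corollary~\ref{cor:canonical}).
\end{remark}

Theorem~\ref{thm:stability} comes from the following description of all the subsheaves that can violate stability.

\begin{theorem}\label{thm:sub}
Let $M$ be pure of type $\bd$ and let $1\leq j\leq c-2$.
\begin{enumerate}[\rm (i)]
\item The sheaf $E_j(M)$ is semistable.
\item Let $0\neq G\subsetneq E_j(M)$ be a saturated subsheaf with $\mu(G)=\mu(E_j(M))$. Then there is an exact sequence $0\to M_1\to M\to M_2\to 0$ of pure modules of type $\bd$ such that $G=E_j(M_1)$ and $E_j(M)/G=E_j(M_2)$.
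\end{enumerate}
\end{theorem}

Statements of this shape are known for Ulrich bundles \cite{caha} and, by recent work of Anghel--Chindea \cite{anch}, for supernatural bundles. The latter are the counterpart of pure resolutions in Boij--S\"oderberg theory \cite{eisc}. Syzygy bundles of pure resolutions are in general not supernatural, since $H^0$ and $H^j$ can be non-zero in the same twist.

The main case is that of modules of finite length, where we argue by induction on $N$. We pull back by the multiplication map $\P^{N-1}\times\P^1\to\P^N$, twist along $\P^1$, and push down to $\P^{N-1}$. A suitable twist erases one term of the resolution: this is the device used by Eisenbud--Schreyer \cite{eisc} to construct pure resolutions. Erasing the last term and erasing the first term give opposite bounds for $\ch_2$ of a destabilizing subsheaf, and comparing them bounds its slope (Proposition~\ref{prop:ss}). This comparison is modelled on the nesting of Bridgeland walls on surfaces \cite{mac}, although no stability conditions are used. In case of equality we count the sections of the subsheaf (Lemma~\ref{lem:sections}), and they spread to a subcomplex of $F_\bullet$ which is forced to be a resolution.

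\subsection*{Notation}
Our reference for sheaves is \cite{hule}, but (semi)stable always means slope (semi)stable. We put $b_i:=\dim B_i$, and we write $E_j$ for $E_j(M)$ if no confusion can arise. For a real number $s$ and a coherent sheaf $G$ on a projective space, we set
\[
\deg_sG:=\deg G+s\rk G.
\]
This function is additive in exact sequences and non-negative on torsion sheaves.

\section{Stability of syzygy sheaves}

Let $M$ be pure of type $\bd$. By the Herzog--K\"uhl equations (\cite{heku}, see also \cite{eisc}), the vector $(b_0,\ldots,b_c)$ is determined by $\bd$ up to a scalar. Hence the number
\[
\sigma_j:=-\mu(E_j)
\]
only depends on $\bd$ and $j$. For $j\geq 1$ the sheaf $E_j$ is the kernel of $\cF_j\to\cF_{j-1}$. So it is reflexive and its module of twisted sections is the image of $F_{j+1}$, which gives
\begin{equation}\label{eqn:sections}
H^0(E_j(m))=0\ \text{ for } m<d_{j+1},\qquad H^0(E_j(d_{j+1}))=B_{j+1}.
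\end{equation}
The dual of \eqref{eqn:res} resolves $M^\vee:=\Ext^c_S(M,S)$, which is pure of type $(-d_c,\ldots,-d_0)$, and
\begin{equation}\label{eqn:dual}
E_j(M)^\vee=E_{c-1-j}(M^\vee)\qquad\text{for }1\leq j\leq c-2.
\end{equation}

\subsection{Bounding the slope of a subsheaf}

Until the end of Proposition~\ref{prop:ss} we assume that $M$ has finite length and $N\geq 1$. Thus $c=N+1$, and $0\to\cF_{N+1}\to\cdots\to\cF_0\to 0$ is an exact complex of vector bundles. Conversely, by the Buchsbaum--Eisenbud criterion \cite[\S1.4]{brhe}, every non-zero exact complex of this form comes from a pure module of finite length.

View $\P^m$ as the space of binary forms of degree $m$, and let $Y:=\P^{N-1}\times\P^1$. Denote by $p\colon Y\to\P^{N-1}$ the projection and by $\pi\colon Y\to\P^N$ the multiplication map. The morphism $\pi$ is finite, flat and separable of degree $N$, and $\pi^*\cO(1)=\cO(1,1)$. Together with the second projection, it embeds $Y$ in $\P^N\times\P^1$ as a divisor of type $(1,N)$. For an integer $t$ and a coherent sheaf $G$ on $\P^N$, define
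\[
\Phi^i_t(G):=R^ip_*\big(\pi^*G\otimes\cO(0,t-1)\big),\qquad i=0,1.
\]
In particular,
\begin{equation}\label{eqn:line}
\Phi^i_t(\cO(-d))=H^i(\P^1,\cO(t-d-1))\otimes\cO(-d).
\end{equation}
We will only use the two values
\[
t':=d_{N+1}\qquad\text{and}\qquad t'':=d_0.
\]

By \eqref{eqn:line}, $\Phi^1_{t'}$ vanishes on every $\cF_i$, hence on the quotients $E_j$, and $\Phi^0_{t'}(\cF_{N+1})=0$. So $\cF'_i:=\Phi^0_{t'}(\cF_i)$ is an exact complex on $\P^{N-1}$ of type $(d_0,\ldots,d_N)$, and for $0\leq j\leq N-1$
\[
E':=\Phi^0_{t'}(E_j)\quad\text{is its $j$-th syzygy bundle.}
\]
Similarly, $\Phi^0_{t''}$ vanishes on every $\cF_i$, hence on the subsheaves $E_j$, and $\Phi^1_{t''}(\cF_0)=0$. So $\cF''_i:=\Phi^1_{t''}(\cF_{i+1})$ is an exact complex of type $(d_1,\ldots,d_{N+1})$, and for $1\leq j\leq N$
\[
E'':=\Phi^1_{t''}(E_j)\quad\text{is its $(j-1)$-th syzygy bundle.}
\]
Once $j$ is fixed, we denote the slopes of $E:=E_j$, $E'$ and $E''$ by $-\sigma$, $-\sigma'$ and $-\sigma''$.

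Let $N\geq 2$, and write $\ch(G)=r+aH+\frac z2H^2+\cdots$, where $H$ is the hyperplane class. Grothendieck--Riemann--Roch for $p$ reads
\begin{equation}\label{eqn:grr}
\rk\Phi^0_t(G)-\rk\Phi^1_t(G)=a+tr,\qquad \deg\Phi^0_t(G)-\deg\Phi^1_t(G)=z+ta.
\end{equation}

\begin{lemma}\label{lem:order}
If $N\geq2$ and $1\leq j\leq N-1$, then $t''<\sigma<t'$ and $\sigma''\leq\sigma\leq\sigma'$.
\end{lemma}

\begin{proof}
For any $0\leq j\leq N$, let $(r,a,z)$ be the invariants of $E=E_j$ and put $\Delta(E):=\sigma^2-z/r$. Whenever $E'$, respectively $E''$, is defined, \eqref{eqn:grr} shows that its rank is $r(t'-\sigma)$, respectively $r(\sigma-t'')$. These ranks are positive, which is the first assertion. From \eqref{eqn:grr} we also get
\begin{equation}\label{eqn:sigma}
\sigma'=\sigma+\frac{\Delta(E)}{t'-\sigma},\qquad \sigma''=\sigma-\frac{\Delta(E)}{\sigma-t''}.
\end{equation}
So it suffices to prove that $\Delta(E_j)\geq0$ for all $j$, which we do by induction on $N$. The bundles $E_0$ and $E_N$ are sums of copies of a line bundle, so they have $\Delta=0$. For $1\leq j\leq N-1$ we have to check, by \eqref{eqn:sigma}, that $\sigma'\geq\sigma''$.

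If $N=2$, then $\sigma'=d_2$ and $\sigma''=d_1$. Let $N\geq3$. On $\P^{N-2}$, both $(E')''$ and $(E'')'$ are the $(j-1)$-th syzygy bundle of a pure module of type $(d_1,\ldots,d_N)$. Hence they have the same slope $-\sigma^*$. By induction $\Delta(E')\geq0$ and $\Delta(E'')\geq0$, so \eqref{eqn:sigma} on $\P^{N-1}$ yields $\sigma'\geq\sigma^*\geq\sigma''$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $N\geq2$, let $G$ be a non-zero torsion-free sheaf on $\P^N$, and let $T$ be a semistable torsion-free sheaf on $\P^{N-1}$.
\begin{enumerate}[\rm (i)]
\item If there is a non-zero map $\Phi^1_t(G)\to T$, then $(N-1)\mu(T)\geq N\mu_{\min}(G)+t+1$.
\item If there is a non-zero map $T\to\Phi^0_t(G)$, then $(N-1)\mu(T)\leq N\mu_{\max}(G)+t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute slopes on $Y$ with respect to $\cO(1,1)$, so that $\cO(u,v)$ has degree $(N-1)u+v$. Pull-back by $\pi$ preserves semistability: the proof of \cite[Lemma~3.2.2]{hule}, by Galois descent, only needs separability. Hence $\pi^*$ multiplies $\mu_{\min}$ and $\mu_{\max}$ by $N$.

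The sheaf $T\boxtimes\cO(m)$ is semistable of slope $(N-1)\mu(T)+m$. Indeed, suppose that a subsheaf of $p^*T$ has rank $\rho$ and determinant $\cO(u,v)$. Restricting to general fibres of the two projections, we find $u\leq\rho\,\mu(T)$ and $v\leq0$.

In case (i), relative duality for $p$ provides a non-zero map $\pi^*G\to T\boxtimes\cO(-t-1)$. In case (ii), adjunction provides a non-zero map $T\boxtimes\cO(1-t)\to\pi^*G$. It remains to compare slopes.
\end{proof}

\begin{proposition}\label{prop:ss}
Let $M$ be pure of finite length, $N\geq 2$ and $1\leq j\leq N-1$. Then $E=E_j$ is semistable. Moreover, if $0\neq G\subsetneq E$ is saturated of slope $-\sigma$, then $\Phi^1_{t'}(G)$ is supported in codimension at least $2$, and $\Phi^0_{t'}(G)$ is a saturated subsheaf of $E'$ with
\[
\mu(\Phi^0_{t'}(G))=\mu(E'),\qquad \frac{\rk\Phi^0_{t'}(G)}{\rk E'}=\frac{\rk G}{\rk E}.
\]
\end{proposition}

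\begin{proof}
We use induction on $N$. Each of $E'$ and $E''$ is semistable, either by induction or because it is a sum of copies of a line bundle. For $N=2$ both are such sums.

For a sheaf $G$ with invariants $(r,a,z)$, define
\begin{align*}
\beta'(G)&:=\deg_{\sigma'}\Phi^0_{t'}(G)-\deg_{\sigma'}\Phi^1_{t'}(G)=z+(\sigma'+t')a+\sigma't'r,\\
\beta''(G)&:=\deg_{\sigma''}\Phi^0_{t''}(G)-\deg_{\sigma''}\Phi^1_{t''}(G)=z+(\sigma''+t'')a+\sigma''t''r,
\end{align*}
where we used \eqref{eqn:grr}. Both functions vanish on $E$, and their difference is a linear form in $r$ and $a$ only. Therefore
\begin{equation}\label{eqn:diff}
\beta'(G)-\beta''(G)=\gamma\deg_\sigma G,\qquad\gamma:=\sigma'+t'-\sigma''-t'',
\end{equation}
and $\gamma>0$ by Lemma~\ref{lem:order}.

Now let $0\to G\to E\to Q\to0$ be an exact sequence of non-zero torsion-free sheaves with
\begin{equation}\label{eqn:GQ}
\mu_{\min}(G)\geq-\sigma\geq\mu_{\max}(Q).
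\end{equation}
We have $\Phi^0_{t'}(G)\subseteq E'$, so $\deg_{\sigma'}\Phi^0_{t'}(G)\leq0$. If $T$ is a non-zero semistable torsion-free quotient of $\Phi^1_{t'}(G)$, Lemmas~\ref{lem:bounds}(i) and~\ref{lem:order} give
\[
(N-1)\mu(T)\geq-N\sigma+t'+1>-(N-1)\sigma\geq-(N-1)\sigma'.
\]
Hence $\deg_{\sigma'}\Phi^1_{t'}(G)\geq0$, with equality only if $\Phi^1_{t'}(G)$ has rank and degree zero. It follows that
\begin{equation}\label{eqn:left}
\beta'(G)\leq0.
\end{equation}
On the other side, $\Phi^1_{t''}(Q)$ is a quotient of $E''$, so $\deg_{\sigma''}\Phi^1_{t''}(Q)\geq0$. The sheaves $\Phi^0_t(Q)$ are torsion-free, because $\pi$ is flat. If $T$ is a non-zero semistable subsheaf of $\Phi^0_{t''}(Q)$, Lemmas~\ref{lem:bounds}(ii) and~\ref{lem:order} give
\[
(N-1)\mu(T)\leq-N\sigma+t''-1<-(N-1)\sigma\leq-(N-1)\sigma''.
\]
Hence $\deg_{\sigma''}\Phi^0_{t''}(Q)\leq0$, and
\begin{equation}\label{eqn:right}
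\beta''(G)=-\beta''(Q)\geq0.
\end{equation}
From \eqref{eqn:diff}, \eqref{eqn:left} and \eqref{eqn:right} we obtain $\deg_\sigma G\leq0$.

If $E$ were not semistable, the last step $G$ of its Harder--Narasimhan filtration with $\mu_{\min}(G)>-\sigma$ would satisfy \eqref{eqn:GQ} and $\deg_\sigma G>0$. So $E$ is semistable.

Finally, let $G$ be as in the statement. Then \eqref{eqn:GQ} holds and $\deg_\sigma G=0$, which forces equality in \eqref{eqn:left}. Thus $\deg_{\sigma'}\Phi^0_{t'}(G)=0$, and $\Phi^1_{t'}(G)$ is supported in codimension at least $2$. By \eqref{eqn:grr}, the rank of $\Phi^0_{t'}(G)$ is $(t'-\sigma)\rk G$. This subsheaf is saturated, since $E'/\Phi^0_{t'}(G)\subseteq\Phi^0_{t'}(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(i)]
A general linear subspace $\P^{c-1}\subseteq\P^N$ misses the support of $M$. On it $\cF_\bullet$ is an exact complex, whose $j$-th syzygy bundle is the restriction of $E_j$. A destabilizing subsheaf of $E_j$ would restrict, on a general such subspace, to a subsheaf of the same rank and degree. This is excluded by Proposition~\ref{prop:ss}.
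\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

The main point is Theorem~\ref{thm:sub}(ii). We need an elementary fact and a criterion for exactness.

\begin{lemma}\label{lem:trivial}
A saturated subsheaf of degree zero of a trivial bundle $B\otimes\cO_{\P^N}$, with $N\geq1$, is of the form $W\otimes\cO$ for a subspace $W\subseteq B$.
\end{lemma}

\begin{proof}
The quotient $Q$ is torsion-free and has degree zero. Choose $\rk Q$ vectors of $B$ generating it at the generic point. The determinant of $\cO^{\oplus\rk Q}\to Q$ is a non-zero constant, so this map is an isomorphism in codimension one. It is then an isomorphism, as its source is reflexive and its target is torsion-free.
\end{proof}

As a consequence, for every pure module we have
\begin{equation}\label{eqn:strict}
\sigma_j<\sigma_{j+1}\qquad\text{for }1\leq j\leq c-2.
\end{equation}
Indeed, $0\to E_{j+1}\to\cF_{j+1}\to E_j\to0$ gives $\sigma_j\leq d_{j+1}\leq\sigma_{j+1}$. If the second inequality were an equality, $E_{j+1}(d_{j+1})$ would be a non-zero trivial bundle, against \eqref{eqn:sections}.

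\begin{lemma}\label{lem:exact}
Let $M$ be pure of type $\bd$ and let $0<\lambda<1$. Suppose that subspaces $W_i\subset B_i$ of dimension $\lambda b_i$ define a subcomplex $W_\bullet\otimes S(-d_\bullet)$ of $F_\bullet$. Then this subcomplex and the quotient complex resolve pure modules $M_1$ and $M_2$ of type $\bd$, and $0\to M_1\to M\to M_2\to0$ is exact.
\end{lemma}

\begin{proof}
Let $\cW_\bullet\subset\cF_\bullet$ be the associated complex of sheaves. We claim that it is exact off the support of $M$.

Assume first that $c=N+1$, and argue by induction on $N$. For $N=0$, the map $\cW_1\to\cW_0$ is an injection between vector spaces of equal dimension. Let $N\geq1$. By \eqref{eqn:line}, the subcomplexes $\Phi^0_{t'}(\cW_\bullet)\subset\cF'_\bullet$ and $\Phi^1_{t''}(\cW_{\bullet+1})\subset\cF''_\bullet$ satisfy the hypothesis with the same $\lambda$, so they are exact. Since $\Phi^1_{t'}$ and $\Phi^0_{t''}$ vanish on each $\cW_i$, this means that
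\[
Rp_*\big(\pi^*\cW_\bullet\otimes\cO(0,t-1)\big)=0\qquad\text{for }t=t',\,t''.
\]
Let $\ell\cong\P^1$ be a fibre of $p$, and let $\mathcal H$ be a homology sheaf of $\pi^*\cW_\bullet|_\ell$. The hypercohomology spectral sequence degenerates on a curve. So, by base change, $\mathcal H(t-1)$ has no cohomology for two distinct values of $t$. Its Hilbert polynomial is then zero, and $\mathcal H=0$. Thus $\pi^*\cW_\bullet$ is exact on every fibre of $p$, and hence $\cW_\bullet$ is exact.

For arbitrary $c$, every point off the support of $M$ lies on a linear subspace $\P^{c-1}$ that misses the support. The claim follows by restricting to it.

So $\cW_\bullet$ and $\cF_\bullet/\cW_\bullet$ are complexes of length $c$ which are exact outside a subset of codimension $c$. By the Buchsbaum--Eisenbud criterion, the corresponding complexes of free modules are resolutions. They are minimal and non-zero, and they resolve modules of codimension at least $c$, which are therefore Cohen--Macaulay of codimension $c$. The last assertion is the long exact sequence in homology.
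\end{proof}

We prove Theorem~\ref{thm:sub}(ii) by induction on $N$. It is empty for $N=1$, so let $N\geq2$ and assume that it holds on $\P^{N-1}$. Let $M$ be a pure $S$-module of type $\bd$.

\begin{lemma}\label{lem:sections}
Let $1\leq j\leq c-1$, and let $G\subset E_j$ be saturated, of slope $-\sigma_j$ and of rank $\lambda\rk E_j$, with $0<\lambda<1$. Then the subspace $W:=H^0(G(d_{j+1}))$ of $B_{j+1}$ has dimension $\lambda b_{j+1}$.
\end{lemma}

\begin{proof}
For $j=c-1$ this is Lemma~\ref{lem:trivial}, so let $j\leq c-2$. Put $e:=d_{j+1}$ and $Q:=E_j/G$. Note that $W$ is the kernel of $B_{j+1}\to H^0(Q(e))$.

We will use the inductive hypothesis in the following form. Let $\overline E$ be the $j$-th syzygy sheaf of a pure module on $\P^{N-1}$ whose type begins with $d_0,\ldots,d_{j+1}$. Let $\overline G\subset\overline E$ be saturated, of the same slope and of rank $\lambda\rk\overline E$, and put $\overline Q:=\overline E/\overline G$. Then
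\begin{equation}\label{eqn:ind}
\overline Q\text{ is reflexive},\qquad H^0(\overline Q(m))=0\text{ for }m<e,\qquad h^0(\overline G(e))=\lambda\,h^0(\overline E(e)).
\end{equation}
This follows from Lemma~\ref{lem:trivial} if $\overline E$ is the last syzygy sheaf. Otherwise it follows from Theorem~\ref{thm:sub}(ii) on $\P^{N-1}$, from \eqref{eqn:sections}, and from the proportionality of Betti numbers.

\emph{Case $c\leq N$.} Let $\Pi$ be a general hyperplane. Its equation is a non-zero divisor on $M$, so $E_j|_\Pi$ is the $j$-th syzygy sheaf of a pure module of type $\bd$. Moreover $Q|_\Pi$ is torsion-free \cite[Corollary~1.1.14]{hule}, so \eqref{eqn:ind} applies to $G|_\Pi\subset E_j|_\Pi$. We get $H^0(Q(m-1))\cong H^0(Q(m))$ for all $m<e$, and these spaces vanish for $m\ll0$. Hence $H^0(Q(e-1))=0$, and $H^0(Q(e))$ injects into $H^0(Q|_\Pi(e))$. Therefore
\[
W=\ker\big[B_{j+1}\to H^0(Q|_\Pi(e))\big]=H^0(G|_\Pi(e)),
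\]
which has dimension $\lambda b_{j+1}$.

\emph{Case $c=N+1$.} By Proposition~\ref{prop:ss}, we can apply \eqref{eqn:ind} to $\overline G:=\Phi^0_{t'}(G)\subset E'$. Consider the exact sequence
\[
0\to\overline Q\to\Phi^0_{t'}(Q)\to\Phi^1_{t'}(G)\to0.
\]
The first term is reflexive, the second is torsion-free, and the third is supported in codimension at least $2$. So $\overline Q=\Phi^0_{t'}(Q)$. With $\tau:=t'-e>0$, we obtain
\[
H^0\big(Y,\pi^*(Q(e-1))\otimes\cO(0,\tau)\big)=H^0(\overline Q(e-1))=0,
\]
and so $H^0(Q(e-1))=0$. On $\P^N\times\P^1$ there is an exact sequence
\[
0\to Q(e-1)\boxtimes\cO(\tau-1-N)\to Q(e)\boxtimes\cO(\tau-1)\to\pi^*(Q(e))\otimes\cO_Y(0,\tau-1)\to0.
\]
It shows that $H^0(Q(e))\otimes V\to H^0(\overline Q(e))$ is injective, where $V:=H^0(\P^1,\cO(\tau-1))$. By \eqref{eqn:sections} and \eqref{eqn:line}, the analogous map for $E_j$ is an isomorphism $B_{j+1}\otimes V\cong H^0(E'(e))$. Hence
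\[
H^0(\overline G(e))=\ker\big[B_{j+1}\otimes V\to H^0(Q(e))\otimes V\big]=W\otimes V,
\]
and we conclude by the last equality in \eqref{eqn:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(ii)]
Let $\lambda:=\rk G/\rk E_j$, and let $W_{j+1}\subset B_{j+1}$ be the subspace given by Lemma~\ref{lem:sections}. Denote by $I$ the image of $W_{j+1}\otimes\cO(-d_{j+1})\to G$ and by $G^+$ its kernel. The latter is a saturated subsheaf of $E_{j+1}$, because $E_{j+1}/G^+$ embeds in $(B_{j+1}/W_{j+1})\otimes\cO(-d_{j+1})$. Put $s:=\sigma_{j+1}$. Since $\deg_sE_{j+1}=0$, we have
\[
\deg_sG^++\deg_sI=\lambda\deg_s\cF_{j+1}=\lambda\deg_sE_j=(\sigma_{j+1}-\sigma_j)\rk G.
\]
As $E_{j+1}$ and $E_j$ are semistable, $\deg_sG^+\leq0$ and $\deg_sI\leq(\sigma_{j+1}-\sigma_j)\rk I$. In view of \eqref{eqn:strict}, this forces
\begin{equation}\label{eqn:generic}
\rk I=\rk G\qquad\text{and}\qquad\deg_sG^+=0.
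\end{equation}
So $G^+$ has slope $-\sigma_{j+1}$ and rank $\lambda b_{j+1}-\rk G=\lambda\rk E_{j+1}$, and we can repeat the construction with $G^+\subset E_{j+1}$. In this way we get subspaces $W_i\subset B_i$ of dimension $\lambda b_i$, for $j+1\leq i\leq c$, which are compatible with the differentials.

To get the remaining subspaces we dualize. By \eqref{eqn:dual}, $(E_j/G)^\vee$ is a saturated subsheaf of $E_{c-1-j}(M^\vee)$ of the same slope and of rank $(1-\lambda)\rk E_j$. The construction above gives subspaces $U_i\subset B_i^\vee$ of dimension $(1-\lambda)b_i$, for $0\leq i\leq j$, which are compatible with the dual differentials, and the elements of $U_j$ vanish on $G\subset\cF_j$. Let $W_i\subset B_i$ be the annihilator of $U_i$. Then $G\subseteq W_j\otimes\cO(-d_j)$, so $W_0,\ldots,W_c$ define a subcomplex of $F_\bullet$, and $\dim W_i=\lambda b_i$ for all $i$.

Lemma~\ref{lem:exact} provides the modules $M_1$ and $M_2$, and the exact sequence of their resolutions induces
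\[
0\to E_j(M_1)\to E_j(M)\to E_j(M_2)\to0.
\]
Thus $E_j(M_1)=I$ is saturated in $E_j(M)$. It is contained in $G$ and, by \eqref{eqn:generic}, it has the same rank. Hence it is equal to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
If $E_j(M)$ is not stable, Theorem~\ref{thm:sub} produces a proper submodule which is pure of type $\bd$.

Conversely, let $M_1\subsetneq M$ be pure of type $\bd$. Both modules are generated in degree $d_0$, so the Betti numbers of $M_1$ are $\lambda b_0,\ldots,\lambda b_c$ for some $0<\lambda<1$. This cannot happen if the $b_i$ have no common factor, which proves the last assertion of the theorem.

The inclusion lifts to a map of resolutions, given by linear maps $\varphi_i\colon B_i(M_1)\to B_i(M)$. By minimality, $\varphi_i=0$ implies $\varphi_{i+1}=0$. On the other hand $\varphi_c\neq0$, because $\Ext^c_S(-,S)$ is a duality on Cohen--Macaulay modules of codimension $c$ \cite[Theorem~3.3.10]{brhe}. So $\varphi_{j+1}\neq0$, and the induced map $E_j(M_1)\to E_j(M)$ is non-zero by \eqref{eqn:sections}. Its source is semistable of slope $-\sigma_j$ and has rank $\lambda\rk E_j(M)$. Its image therefore shows that $E_j(M)$ is not stable.
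\end{proof}

We end with the application to canonical curves. The definition of $E_j$ makes sense for any minimal free resolution.

\begin{corollary}\label{cor:canonical}
Let $C\subset\P^{g-1}$ be a smooth complex canonical curve of odd genus $g=2m+1\geq5$, with homogeneous coordinate ring $R$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $C$ has maximal gonality $m+2$;
\item $E_j(R)$ is stable for all $1\leq j\leq g-4$;
\item $E_{m-1}(R)$ is stable.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring $R$ is Gorenstein of codimension $g-2$. If (i) holds, then $K_{m,1}(C,\omega_C)=0$ by the theorems of Voisin \cite{vo} and Hirschowitz--Ramanan \cite{hira}. By self-duality of the resolution $R$ is then pure, and (ii) follows from Theorem~\ref{thm:stability}. Clearly (ii) implies (iii).

For any $C$, self-duality gives $E_{m-1}^\vee\cong E_{m-1}(g+1)$, so $\mu(E_{m-1})=-m-1$. This reflexive sheaf has rank at least $2$, since its module of twisted sections is not free. If the gonality is at most $m+1$, then $K_{m,1}(C,\omega_C)\neq0$ by the Green--Lazarsfeld non-vanishing theorem \cite[Appendix]{green}. Hence $\cO(-m-1)\subset E_{m-1}$, and (iii) fails.
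\end{proof}

\end{document}
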